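\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathcal S}
\newcommand{\Dyck}{\mathcal D}
\newcommand{\Bal}{\mathcal B}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\mak}{mak}
\DeclareMathOperator{\makl}{makl}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\bast}{bast}
\DeclareMathOperator{\foze}{foze}
\DeclareMathOperator{\sist}{sist}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\DB}{DB}
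\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\AB}{AB}
\DeclareMathOperator{\AT}{AT}
\DeclareMathOperator{\spea}{spea}
\DeclareMathOperator{\sups}{sups}
\DeclareMathOperator{\hgt}{ht}

\title[Mahonian equidistributions via ballot pairs]{Mahonian equidistributions over pattern avoiding permutations via ballot pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini established a table of equidistributions between Mahonian statistics over permutations avoiding a pattern of length three. We give a short proof of the whole table. Permutations are encoded by pairs of sets, and the statistics become sums of elements of these sets. In particular, $\mad$ over $231$-avoiding permutations and $\inv$ over $321$-avoiding permutations are the same function of the pair. The same observation answers a question of Burstein and Elizalde on Dyck paths with a one-step bijection.
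\end{abstract}

\maketitle

\section{Introduction}

Let $\Sym_n$ denote the set of permutations $\sigma=a_1\cdots a_n$ of $[n]=\{1,\dots,n\}$, where $n\ge1$. A statistic is \emph{Mahonian} if it is distributed over $\Sym_n$ like the inversion number $\inv$. An \emph{occurrence} of a pattern in $\sigma$ is a subsequence whose letters are in the same relative order as those of the pattern, with underlined letters required to be adjacent. We write, for instance, $(2\ul{31})\sigma$ for the number of occurrences of $2\ul{31}$, and we put $\des=(\ul{21})$. Babson and Steingr\'{\i}msson \cite{BS} expressed many Mahonian statistics as sums of such counts. Table \ref{stats} lists those that we need, under the names used in \cite{Am}.

\begin{table}[ht]
\[
\begin{array}{l|l@{\qquad}l|l}
\maj &(1\ul{32})+(2\ul{31})+(3\ul{21})+\des &\foze &(\ul{21}3)+(3\ul{21})+(\ul{13}2)+\des\\[2pt]
\inv &(\ul{23}1)+(\ul{31}2)+(\ul{32}1)+\des &\foze'&(1\ul{32})+2(2\ul{31})+\des\\[2pt]
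\mak &(1\ul{32})+(\ul{31}2)+(\ul{32}1)+\des &\mad &2(2\ul{31})+(\ul{31}2)+\des\\[2pt]
\makl&(1\ul{32})+(2\ul{31})+(\ul{32}1)+\des &\sist &2(\ul{13}2)+(2\ul{13})+\des\\[2pt]
\bast&(\ul{13}2)+(\ul{21}3)+(\ul{32}1)+\des &\sist'&2(\ul{13}2)+(2\ul{31})+\des\\[2pt]
\bast'&(\ul{13}2)+(\ul{31}2)+(\ul{32}1)+\des &\sist''&(\ul{13}2)+2(2\ul{31})+\des\\[2pt]
\bast''&(1\ul{32})+(3\ul{12})+(3\ul{21})+\des &&
\end{array}
\]
\caption{The statistics.}\label{stats}
\end{table}

Let $\Sym_n(\tau)$ be the set of permutations in $\Sym_n$ with no occurrence of $\tau$, and let $\stat_\tau$ denote the polynomial $\sum_{\sigma\in\Sym_n(\tau)}q^{\stat(\sigma)}$. The established entries of Amini's table \cite[Table 2]{Am} are the following identities. (Numbered references to \cite{Am} are to the arXiv version of May 2017.)

\begin{theorem}[Amini \cite{Am}]\label{main}
For any $n\ge1$,
\begin{align*}
\mathrm{(a)}\quad&\inv_{321}=\mad_{231}=\sist_{132}=\sist'_{132}=\sist''_{231},\\
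\mathrm{(b)}\quad&\inv_{231}=\inv_{312}=\mad_{312}=\foze'_{132}=\sist_{213}=\sist'_{231}=\sist''_{132},\\
\mathrm{(c)}\quad&\maj_{132}=\maj_{231}=\mak_{132}=\mak_{312}=\bast'_{132}=\foze_{132},\\
\mathrm{(d)}\quad&\maj_{213}=\maj_{312}=\mak_{213}=\mak_{231}=\bast''_{231}=\foze_{231},\\
\mathrm{(e)}\quad&\maj_{321}=\mak_{321}=\makl_{321},\qquad \maj_{123}=\mak_{123},\\
\mathrm{(f)}\quad&\inv_{132}=\inv_{213},\qquad \bast_{321}=\foze_{321}.
\end{align*}
\end{theorem}

The identities comparing $\maj$ or $\inv$ with itself go back to \cite{DDJSS}, and $\inv_{312}=\mad_{312}$ to the work on Dyck tilings in \cite{KMPW}. The central identity is $\inv_{321}=\mad_{231}$. Amini proves it by composing four bijections, three of them recursive, and uses the same circle of maps to answer a question of Burstein and Elizalde \cite{BE}. The other new entries in (a) and (b) are obtained from continued fractions, and those in (c)--(e) from separate bijections.

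The shortest route to the central identity that we know in the literature is that of Fu, Tang, Han and Zeng \cite{FTHZ}; see also \cite{HMZ}. They start from the bijection of Clarke, Steingr\'{\i}msson and Zeng \cite{CSZ}, which sends $\mad$ to $\inv$ on all of $\Sym_n$. Using a refinement that tracks crossings and nestings, they show that it carries $\Sym_n(231)$ onto $\Sym_n(321)$. The map in our Theorem \ref{madinv} is this restriction, so the map itself is not new. We show that it can be defined and verified in a few lines without the theory on $\Sym_n$, and that the same few lines also yield (a)--(d). The only outside fact that we use is the classical one that $\Sym_n(231)$, $\Sym_n(321)$ and the set $\Dyck_n$ of Dyck paths with $2n$ steps all have Catalan cardinality $C_n$ (see \cite{SS}).

If $a_i>a_{i+1}$, then $i$ is a \emph{descent}, with \emph{top} $a_i$ and \emph{bottom} $a_{i+1}$. These form the sets $\Des(\sigma)$, $\DT(\sigma)$ and $\DB(\sigma)$. If $a_i<a_{i+1}$, then $a_{i+1}$ is an \emph{ascent top} and $a_i$ an \emph{ascent bottom}, giving $\AT(\sigma)$ and $\AB(\sigma)$. The reverse and the complement of $\sigma$ are denoted by $\sigma^r$ and $\sigma^c$. For a set $X$ of integers, $\Sigma X$ is the sum of its elements, $X-1=\{x-1:x\in X\}$ and $n-X=\{n-x:x\in X\}$. For $X\subseteq[n-1]$ we put $\ol X=[n-1]\setminus X$.

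\section{Equidistributions via ballot pairs}

Call $(A,B)$ a \emph{ballot pair} if $A,B\subseteq[n-1]$, $|A|=|B|$ and
\[
h_i:=|A\cap[i]|-|B\cap[i]|\ge0\qquad(0\le i\le n-1).
\]
This holds whenever $A$ can be matched with $B$ so that no element of $A$ exceeds its partner. Let $\Bal_n$ be the set of ballot pairs. The \emph{size} and \emph{weight} of $(A,B)$ are
\[
k=|A|,\qquad w=\Sigma B-\Sigma A.
\]
A bijection onto $\Bal_n$ will be called a \emph{code}. Our first lemma is the usual reading of a Dyck path two steps at a time (cf.\ \cite{DV}).

\begin{lemma}\label{count}
For $A,B\subseteq[n-1]$ let $P(A,B)$ be obtained from the path $(UD)^n$ by changing step $2a$ to $U$ for each $a\in A$, and step $2b+1$ to $D$ for each $b\in B$. Then $(A,B)\mapsto P(A,B)$ is a bijection $\Bal_n\to\Dyck_n$. In particular $|\Bal_n|=C_n$.
\end{lemma}

\begin{proof}
Each word of length $2n$ that begins with $U$ and ends with $D$ arises exactly once. Its height after $2i+1$ steps is $1+2h_i$. It is therefore a Dyck path if and only if all $h_i\ge0$ and $h_{n-1}=0$.
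\end{proof}

Two facts about $\sigma\in\Sym_n(231)$ are immediate from the definition.
\begin{itemize}
\item[(F1)] Every letter whose value lies between the bottom and the top of a descent stands to the right of that descent.
\item[(F2)] A letter outside $\DT(\sigma)$ has no smaller letter to its right. Thus the letters outside $\DT(\sigma)$ are the right-to-left minima, and they increase.
\end{itemize}

\begin{lemma}\label{recover}
A permutation $\sigma\in\Sym_n(231)$ is determined by $\DT(\sigma)$ together with any one of $\DB(\sigma)$, $\AT(\sigma)$, $\Des(\sigma)$.
\end{lemma}

\begin{proof}
We read $\sigma$ from right to left. By (F2), $a_n$ is the largest letter outside $\DT(\sigma)$. Once $a_{i+1},\dots,a_n$ are known, the data tell us whether $i$ is a descent, because
\[
i\in\Des(\sigma)\iff a_{i+1}\in\DB(\sigma)\iff a_{i+1}\notin\AT(\sigma).
\]
If it is, then $a_i$ is the smallest unused letter above $a_{i+1}$, by (F1). If it is not, then $a_i$ is the largest unused letter outside $\DT(\sigma)$, by (F2).
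\end{proof}

For a permutation $\pi$ let $E(\pi)=\{i:\pi(i)>i\}$ be its set of excedances.

\begin{theorem}\label{madinv}
The maps
\[
\delta_1(\sigma)=(\DB(\sigma),\DT(\sigma)-1)\qquad\text{and}\qquad\varepsilon(\pi)=(E(\pi),\pi(E(\pi))-1)
\]
are codes on $\Sym_n(231)$ and $\Sym_n(321)$ respectively. They send $\mad$ and $\inv$, respectively, to $w+k$. Hence $\varepsilon^{-1}\delta_1:\Sym_n(231)\to\Sym_n(321)$ is a bijection sending $\mad$ to $\inv$.
\end{theorem}

\begin{proof}
Both maps take values in $\Bal_n$: match each descent bottom with its top minus one, and each excedance $i$ with $\pi(i)-1$. Since all three sets have $C_n$ elements, the maps are codes as soon as they are injective.

The map $\delta_1$ is injective by Lemma \ref{recover}. By (F1), a descent $i$ begins exactly $a_i-a_{i+1}-1$ occurrences of $\ul{31}2$. So $(\ul{31}2)\sigma=w$, and $\mad(\sigma)=(\ul{31}2)\sigma+\des(\sigma)=w+k$.

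In any permutation, $\pi(i)-i$ is the number of smaller letters to the right of $\pi(i)$ minus the number of larger letters to its left. If $\pi$ avoids $321$, one of these two numbers is zero. Hence for $i\in E(\pi)$ the letter $\pi(i)$ has no larger letter to its left and $\pi(i)-i$ smaller letters to its right, while the other letters have no smaller letter to their right. So $\pi$ is increasing on $E(\pi)$ and on its complement, which makes $\varepsilon$ injective, and $\inv(\pi)=\sum_{i\in E(\pi)}(\pi(i)-i)=w+k$.
\end{proof}

\begin{example}
The permutation $\sigma=615423987$ has descent bottoms $1,2,4,7,8$ and descent tops $4,5,6,8,9$. Write the tops in increasing order in the positions given by the bottoms, and fill in the other letters in increasing order. This gives $\pi=451623897$, and $\mad(\sigma)=\inv(\pi)=32-22=10$.
\end{example}

\section{Equidistributions via Dyck paths}

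Let $\hgt(s)$ be the height of the lower endpoint of a step $s$ of a Dyck path $P$. The height of a peak $UD$ is that of its highest point. Put
\[
\spea(P)=\sum_{\text{peaks}}(\text{height}-1),\qquad\sups(P)=\sum_{\text{up-steps }s}\lceil\hgt(s)/2\rceil.
\]
The question of Burstein and Elizalde answered in \cite[Corollary 3.7]{Am} asks for a bijection between these two statistics. We show that both are $w+k$.

\begin{lemma}\label{heights}
Let $(A,B)\in\Bal_n$. The path $P(A,B)$ has $k$ up-steps with $\hgt(s)$ odd, and $\sum\lfloor\hgt(s)/2\rfloor=w$, the sum being over its up-steps. Consequently $\sups(P(A,B))=w+k$, and the sum of $\hgt(s)$ over the up-steps is $2w+k$.
\end{lemma}

\begin{proof}
An up-step starts at odd height precisely when its index is even, and there are $|A|$ such steps. Every step $s$ has exactly one endpoint with odd abscissa, and its height is $2\lfloor\hgt(s)/2\rfloor+1$. The point with abscissa $2i+1$ has height $2h_i+1$ and lies on two steps. Summing over all steps therefore gives
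\[
\sum_s\lfloor\hgt(s)/2\rfloor=2\sum_{i=0}^{n-1}h_i=2\bigl(\Sigma(n-A)-\Sigma(n-B)\bigr)=2w.
\]
At each level there are as many up-steps as down-steps, so the up-steps contribute half.
\end{proof}

Say that a peak has \emph{type} $(x,y)$ if it consists of the $y$th up-step and the $x$th down-step. Its height is then $y-x+1$.

\begin{theorem}\label{lambda}
Given $P\in\Dyck_n$, start from $(UD)^n$ and, for each peak of $P$ of type $(x,y)$ with $x<y$, interchange the letters that are the $x$th $D$ and the $y$th $U$ of $(UD)^n$. The resulting map $\Lambda$ is a bijection of $\Dyck_n$, and $\sups(\Lambda(P))=\spea(P)$.
\end{theorem}

\begin{proof}
Let $(x_1,y_1),\dots,(x_k,y_k)$ be the types with $x<y$, from left to right. Both coordinates increase strictly, and $A=\{x_j\}$, $B=\{y_j-1\}$ form a ballot pair with $\Lambda(P)=P(A,B)$. The number of up-steps of $P$ before its $i$th down-step is at least $i$, and equals the $y$ of the last peak with $x\le i$. Since the omitted peaks have $y=x$, this number is $\max(\{i\}\cup\{y_j:x_j\le i\})$. So $(A,B)$ determines $P$, and $\Lambda$ is a bijection by Lemma \ref{count}. Finally $\spea(P)=\sum_j(y_j-x_j)=w+k$, and Lemma \ref{heights} applies.
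\end{proof}

\begin{proposition}\label{inv231}
There is a code on $\Sym_n(231)$ that sends $\inv$ to $2w+k$.
\end{proposition}

\begin{proof}
A non-empty $231$-avoiding word factors as $m\alpha\beta$, where $\alpha$ and $\beta$ avoid $231$, the letters of $\alpha$ are below $m$ and those of $\beta$ are above $m$. The standard bijection onto Dyck paths is $\Delta(m\alpha\beta)=U\Delta(\alpha)D\Delta(\beta)$. We have $\inv(m\alpha\beta)=|\alpha|+\inv(\alpha)+\inv(\beta)$. The sum of $\hgt(s)$ over the up-steps obeys the same recursion, so the two agree. Now use Lemmas \ref{count} and \ref{heights}.
\end{proof}

\begin{remark}\label{cf}
By Lemma \ref{heights}, $W_n(q,t)=\sum_{\Bal_n}q^wt^k$ counts Dyck paths in which an up-step from height $j$ has weight $\lambda_j=q^{\lfloor j/2\rfloor}t^{j\bmod2}$. As in \cite{Fl}, cutting at the first return gives $\sum_{n\ge0}W_nz^n=F_0$, where $W_0=1$ and $F_j=1/(1-\lambda_jzF_{j+1})$. The specializations $W_n(q,q)$ and $W_n(q^2,q)$ have $\lambda_j=q^{\lceil j/2\rceil}$ and $\lambda_j=q^j$. These are the two continued fractions of \cite[Theorem 4.1]{Am}. The polynomial $W_n$ is the $(q,t)$-Catalan number of \cite{FTHZ}.
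\end{remark}

\section{Equidistributions via symmetries}

The set $\Bal_n$ carries two involutions,
\[
\kappa(A,B)=(\ol B,\ol A),\qquad\rho(A,B)=(n-B,n-A).
\]
Indeed $\kappa$ preserves the sequence $h_0,\dots,h_{n-1}$ and $\rho$ reverses it. Both preserve $w$. The size $k$ is preserved by $\rho$, and $\kappa$ changes it to $n-1-k$.

As $\sigma$ runs through $\Sym_n(231)$, the permutations $\sigma^r$, $\sigma^c$, $\sigma^{rc}$ run through $\Sym_n(132)$, $\Sym_n(213)$, $\Sym_n(312)$. It therefore suffices to work with $\sigma$. Write
\[
V=\DT(\sigma)-1,\qquad T=\AT(\sigma)-1,\qquad Z=\Des(\sigma).
\]
The two unused cases of Lemma \ref{recover} give two more codes.

\begin{lemma}\label{codes}
The maps $\delta_2(\sigma)=(\ol T,V)$ and $\delta_3(\sigma)=(Z,V)$ are codes on $\Sym_n(231)$, and the weight of $\delta_2(\sigma)$ is $(\ul{13}2)\sigma$.
\end{lemma}

\begin{proof}
Cut $\sigma$ into maximal decreasing runs. Let the $j$th run begin with $M_j$, end with $m_j$ and be preceded by $p_j$ letters. By (F2), $1=m_1<m_2<\cdots$. Taking $j\ge2$ throughout,
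\[
\ol V=\{m_j-1\},\qquad T=\{M_j-1\},\qquad\ol Z=\{p_j\}.
\]
Clearly $m_j\le M_j$. All letters from the $j$th run onwards are at least $m_j$, so $m_j-1\le p_j$. Hence $(\ol V,T)$ and $(\ol V,\ol Z)$ are ballot pairs, and so are their images $\delta_2(\sigma)$ and $\delta_3(\sigma)$ under $\kappa$. Both maps are injective by Lemma \ref{recover}, hence bijective.

The letters to the right of the ascent $m_{j-1}M_j$ are at least $m_j>m_{j-1}$. They include $m_j,\dots,M_j-1$, since such a letter to the left of $M_j$ would form a $231$ with $M_j$ and $m_j$. So this ascent begins $M_j-m_j$ occurrences of $\ul{13}2$, and $(\ul{13}2)\sigma=\Sigma T-\Sigma\ol V=\Sigma V-\Sigma\ol T$.
\end{proof}

\begin{theorem}\label{ab}
For any $n\ge1$, the polynomials in \textup{(a)} equal $\sum_{\Bal_n}q^{w+k}$, and those in \textup{(b)} equal $\sum_{\Bal_n}q^{2w+k}$.
\end{theorem}

\begin{proof}
For $\inv$ use Theorem \ref{madinv}, Proposition \ref{inv231} and $\inv(\sigma^{rc})=\inv(\sigma)$. For the rest let $\sigma\in\Sym_n(231)$ and $d=\des(\sigma)=\des(\sigma^{rc})$, so that $\sigma^r$ and $\sigma^c$ have $\bar d=n-1-d$ descents. Reversing and complementing patterns gives
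\begin{align*}
x&:=(\ul{31}2)\sigma=(2\ul{13})\sigma^r=(\ul{13}2)\sigma^c=(2\ul{31})\sigma^{rc},\\
y&:=(\ul{13}2)\sigma=(2\ul{31})\sigma^r,\\
0&\phantom{:}=(2\ul{31})\sigma=(\ul{13}2)\sigma^r=(1\ul{32})\sigma^r=(2\ul{13})\sigma^c=(\ul{31}2)\sigma^{rc}.
\end{align*}
Substituting in Table \ref{stats}, we find each remaining statistic in the following array.
\[
\begin{array}{c|c|c|c}
\text{code}&(w,k)&w+k&2w+k\\\hline
\delta_1&(x,d)&\mad(\sigma)&\mad(\sigma^{rc})\\
\kappa\delta_1&(x,\bar d)&\sist(\sigma^r)&\sist(\sigma^c)\\
\delta_2&(y,d)&\sist''(\sigma)&\sist'(\sigma)\\
\kappa\delta_2&(y,\bar d)&\sist'(\sigma^r)&\sist''(\sigma^r)=\foze'(\sigma^r)
\end{array}
\]
Since each row is a code, the theorem follows.
\end{proof}

For (c)--(e) we record some identities valid for all $\pi\in\Sym_n$. Counting the letters below each descent bottom, or above each descent top, gives
\begin{equation}\label{sums}
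\mak(\pi)=\Sigma\DB(\pi)+(\ul{31}2)\pi,\qquad\foze(\pi)=\Sigma(n+1-\DT(\pi))+(\ul{13}2)\pi.
\end{equation}
By Table \ref{stats}, $\mak=\inv+(1\ul{32})-(\ul{23}1)$. Reversal interchanges the last two counts and sends $\inv$ to $\binom n2-\inv$, so
\begin{equation}\label{rev}
\mak(\pi^r)=\tbinom n2-\mak(\pi).
\end{equation}
Applying $rc$ to the formula for $\inv$ gives $\inv=(3\ul{12})+(2\ul{31})+(3\ul{21})+\des$, whence $\bast''=\inv+(1\ul{32})-(2\ul{31})$. Thus $\bast''=\mak$ on $\Sym_n(231)$. Also $\bast'=\mak$ on $\Sym_n(132)$, directly from Table \ref{stats}.

\begin{theorem}\label{cd}
For any $n\ge1$, the polynomials in \textup{(c)} equal $\sum_{\Bal_n}q^{\Sigma A}$, and those in \textup{(d)} equal $\sum_{\Bal_n}q^{\Sigma B}$. The identities hold jointly with $\des$, and $\maj_{132}=\foze_{132}$ holds jointly with the set of left-to-right minima.
\end{theorem}

\begin{proof}
For $\sigma\in\Sym_n(231)$ we claim the following values.
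\[
\begin{array}{c|c|c|c}
\text{code}&(A,B)&\Sigma A&\Sigma B\\\hline
\delta_3&(Z,V)&\maj(\sigma)&\mak(\sigma)\\[1pt]
\kappa\delta_3&(\ol V,\ol Z)&\mak(\sigma^r)&\maj(\sigma^c)\\[1pt]
\rho\delta_3&(n-V,n-Z)&\mak(\sigma^{rc})&\maj(\sigma^{rc})\\[1pt]
\rho\kappa\delta_3&(n-\ol Z,n-\ol V)&\maj(\sigma^r)&\mak(\sigma^c)\\[1pt]
\rho\delta_2&(n-V,n-\ol T)&&\foze(\sigma)\\[1pt]
\rho\kappa\delta_2&(n-T,n-\ol V)&\foze(\sigma^r)&
\end{array}
\]
The entries for $\maj$ just say that $\maj$ is the sum of the descents. Since $(\ul{31}2)\sigma$ is the weight of $\delta_1(\sigma)$, \eqref{sums} gives $\mak(\sigma)=\Sigma V$. Since $\sigma^{rc}$ avoids $312$ and has descent bottoms $n-V$, it gives $\mak(\sigma^{rc})=\Sigma(n-V)$. The other two entries for $\mak$ follow by \eqref{rev}. Next, \eqref{sums} and Lemma \ref{codes} give $\foze(\sigma)=\Sigma(n-V)+\Sigma V-\Sigma\ol T=\Sigma(n-\ol T)$. Finally $\sigma^r$ avoids $132$ and has descent tops $\AT(\sigma)$, so $\foze(\sigma^r)=\Sigma(n-T)$.

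In every entry the permutation has $|A|$ descents. By (F2) the left-to-right minima of $\sigma^r$ form the set $[n]\setminus\DT(\sigma)$, which is the same function of $B$ in rows four and six.
\end{proof}

\begin{remark}
By (F1) and (F2), $v+1$ precedes $v$ in $\sigma$ if and only if $v+1\in\DT(\sigma)$. So $V=\Des(\sigma^{-1})$, and the inverses of $\sigma^r,\sigma^c,\sigma^{rc}$ have descent sets $\ol V,n-\ol V,n-V$. The array therefore also shows that $\mak(\pi)=\maj(\pi^{-1})$ on all four classes \cite[Proposition 2.1]{Am}.
\end{remark}

It remains to treat the monotone patterns. The involution below is essentially that of \cite[Theorem 2.4]{Am}, described as a reflection of each letter separately.

\begin{theorem}\label{mono}
There is an involution $\phi$ of $\Sym_n(321)$ that preserves $\DB$ and $\DT$ and satisfies $\maj(\phi(\sigma))=\mak(\sigma)$. Moreover $\sigma^c\mapsto\phi(\sigma)^r$ is a bijection of $\Sym_n(123)$ sending $\maj$ to $\mak$.
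\end{theorem}

\begin{proof}
The descents of $\sigma\in\Sym_n(321)$ are disjoint, so
\[
\sigma=u_0\,t_1b_1\,u_1\cdots t_kb_k\,u_k,
\]
where the $t_jb_j$ are the descents and the words $u_g$ are increasing. Avoidance of $321$ forces $t_1<\dots<t_k$ and $b_1<\dots<b_k$. For a letter $v$ of $u_g$ put $\alpha=|\{j:t_j<v\}|$ and $\beta=|\{j:b_j<v\}|$. The absence of further descents means that $b_g<v<t_{g+1}$ (where defined), that is, $\alpha\le g\le\beta$. If both inequalities were strict, $t_g\,v\,b_{g+1}$ would be a $321$. Hence $g\in\{\alpha,\beta\}$.

Conversely, place each such $v$ in $u_\alpha$ or in $u_\beta$ at will, keeping every $u_g$ increasing. No new descent appears. The tops together with the letters placed in their $u_\alpha$ form an increasing sequence, and so do the bottoms together with the remaining letters. So the result avoids $321$. We may thus define an involution $\phi$ by moving every $v$ from $u_g$ to $u_{\alpha+\beta-g}$.

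The letter $v$ is the `$2$' of $g-\alpha$ occurrences of $\ul{31}2$ and of $\beta-g$ occurrences of $2\ul{31}$, and $\phi$ swaps these numbers. For either pattern, the occurrences whose `$2$' is a top or a bottom are counted by the pairs $i<j$ with $t_i>b_j$. Hence $(2\ul{31})\phi(\sigma)=(\ul{31}2)\sigma$. On $\Sym_n(321)$ we have $\maj=\mak-(\ul{31}2)+(2\ul{31})$ by Table \ref{stats}, so \eqref{sums} gives $\maj(\phi(\sigma))=\Sigma\DB(\sigma)+(\ul{31}2)\sigma=\mak(\sigma)$.

Finally, by \eqref{rev}, $\mak(\phi(\sigma)^r)=\binom n2-\mak(\phi(\sigma))=\binom n2-\maj(\sigma)=\maj(\sigma^c)$.
\end{proof}

\begin{remark}
The last bijection shows that $(\maj,\AB,\AT)$ and $(\mak,n+1-\AT,n+1-\AB)$ are equidistributed over $\Sym_n(123)$. The second identity of \cite[Theorem 2.4]{Am} is stated without the reflection, and needs this correction. Indeed $312$ is the only element of $\Sym_3(123)$ with $\AB=\{1\}$ and $\AT=\{2\}$, and it has $\maj=1$ and $\mak=2$.
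\end{remark}

\section{Summary}

Parts (a) and (b) of Theorem \ref{main} are Theorem \ref{ab}, and parts (c) and (d) are Theorem \ref{cd}. On $\Sym_n(321)$ the counts $(3\ul{21})$ and $(\ul{32}1)$ vanish, so $\maj=\makl$ and $\bast=\foze$ there. Together with Theorem \ref{mono} and $\inv(\sigma^{rc})=\inv(\sigma)$, this gives (e) and (f). The proof of Theorem \ref{main} is complete, and every identity in it comes with an explicit bijection. We have also recovered the refinements in \cite[Theorems 2.4, 2.10, 2.12]{Am}, with the correction just noted, the answer to the question of Burstein and Elizalde, and the continued fractions.

Taken one at a time, the codes are familiar. The maps $\delta_1$ and $\delta_2$ are forms of the Fran\c{c}on--Viennot encoding \cite{FV} restricted to $\Sym_n(231)$ (cf.\ \cite{HMZ,Bu}), and $\delta_3$ is Stump's bijection \cite{St}. The asserted joint distributions of $\des$ with $(\ul{31}2)$ and with $(\ul{13}2)$ appear in \cite[Theorem 1.1]{FTHZ}, and ascents are compared with ascent tops in \cite{DTV}. For $\varepsilon$ and the coding by peaks, see \cite{Re,CEKS}. The simplification comes from verifying the three $\delta_i$ by the single reconstruction of Lemma \ref{recover}, and from reading the statistics directly off the pairs.

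We have not revisited the side results of \cite{Am} on polyominoes, auxiliary statistics and general recursions. Nor have we treated the conjectural entries of its table, for which see \cite{Ch,DTV,Ho}.

\end{document}
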